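# Reduced norms of unramified algebras over function fields over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the function field of a $d$-dimensional variety over a finite field, and let $A/F$ be a central simple algebra of index prime to the characteristic. If $A$ is unramified, then the reduced norm on Milnor $K$-groups is bijective in degree $d-1$. For arbitrary $A$, its kernel and image in this degree depend only on the ramification of $A$.

## 1. Introduction

For a central simple algebra $A$ over a field $F$, the reduced Whitehead group $\mathrm{SK}_1(A)$ is the kernel of $\mathrm{Nrd}:K_1(A)\to F^*$. It vanishes over global fields [W], but not in general [P]. Baek and Merkurjev recently showed that it becomes non-trivial over some extension of $F$ unless the index is square-free [BM]. Suslin asked whether small cohomological dimension forces it to vanish [Su].

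**Question 1.1.** *Is $\mathrm{SK}_1(A)$ trivial when $\operatorname{cd}F\le 3$?*

The answer is yes for algebras of prime exponent $\ell\neq p$ over function fields of $p$-adic curves containing a primitive $\ell^2$-th root of unity [Bh].

The question has a version in every dimension. Let $X$ be the Severi–Brauer variety of $A$. Define the Milnor $K$-groups of $A$ by
$$K_n^M(A):=A_0(X,K_n^M)=\operatorname{coker}\Big(\bigoplus_{x\in X_{(1)}}K^M_{n+1}(F(x))\to\bigoplus_{x\in X_{(0)}}K^M_n(F(x))\Big).$$
The field norms induce a map $\mathrm N_n:K_n^M(A)\to K^M_n(F)$. For $n=0,1$, we have $K^M_n(A)=K_n(A)$ and $\mathrm N_n$ is the reduced norm ([MS]; see [BM, §5]). The critical degree is $n=\operatorname{cd}F-2$.

**Question 1.2.** *Let $F$ be a function field in $d$ variables over a finite field. Is $\mathrm N_{d-1}$ injective, and is its image the kernel of the cup product with $[A]$?*

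For $d=1$ this is the equality of period and index over global function fields. For $d=2$ it contains Question 1.1 for $F$. For $d=3$ it is related to Matsukawa's conjecture that $\mathrm{SK}_2$ vanishes over three-dimensional global fields [Ma, Conjecture 5.3.5]. We know of no earlier result on it for $d\ge3$ that allows arbitrary index.

Call a Brauer class *unramified* if it extends to every discrete valuation ring with fraction field $F$. We answer Question 1.2 for these classes in all dimensions, with no condition on roots of unity.

**Theorem.** *Let $F$ be as in Question 1.2, and let $A,A'$ have index prime to the characteristic.*

1. *If $A$ is unramified, then $\mathrm N_{d-1}:K^M_{d-1}(A)\to K^M_{d-1}(F)$ is an isomorphism.*
2. *If $[A]-[A']$ is unramified, then there is an isomorphism $K^M_{d-1}(A)\simeq K^M_{d-1}(A')$ commuting with $\mathrm N_{d-1}$.*

This falls short of a full answer. We do not settle Question 1.1, and for ramified algebras we only show that Question 1.2 is a question about the ramification.

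The strategy is as follows. On a projective model $Y$ of $F$, the group $K^M_{d-1}(F)$ is computed by families of curves in $Y$. An Azumaya algebra on $Y$ need not split on such a family. It does split after we enlarge the parameter space by smooth morphisms with geometrically connected fibres. Over a finite field, Suslin homology cannot detect such an enlargement. This rests on Kato's conjecture, proved by Kerz and Saito [KeS], in the form given by Kelly and Saito [KS].

The method of local acyclicity for relative cycles is due to Suslin, Voevodsky and Friedlander [SV], [FV]. Geometrically irreducible families of curves or sheaves have been used over finite fields in related problems, notably in [Li] and [KT].

Section 2 collects lemmata on relative cycles and on Severi–Brauer schemes over curves. Section 3 reduces the theorem to a statement about a projective model. Sections 4 and 5 prove a vanishing criterion for Suslin homology, and Section 6 applies it.

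## 2. Lemmata

### 2.1 Notations and terminology

Let $k$ be a finite field of characteristic $p$, and let $\ell\ne p$ be a prime. Schemes are separated and of finite type over $k$, or over $F$ when this is indicated.

For a morphism $X\to Y$, let $X^{[m]}$ be its $(m+1)$-fold fibre power, with $X^{[-1]}=Y$. For a covariant functor $G$, let $\check CG(X/Y)$ be the complex
$$\cdots\to G(X^{[1]})\to G(X^{[0]})\to G(Y).$$
The differential is the alternating sum of the maps $d_i$ that omit one factor. If $G$ takes values in complexes, we pass to the total complex.

A *presheaf* means a $\mathbb Z_{(\ell)}$-linear presheaf with transfers on all $k$-schemes, as in [Ke]. We write $\mathbb Z_{tr}(T)$ for the presheaf of finite correspondences to $T$. We write $z(T,1)$ for the presheaf of equidimensional relative cycles of dimension one on $T$, which is covariant for proper morphisms [SV, §3]. For a presheaf or a complex of presheaves $\mathcal F$, set
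$$L(\mathcal F):=\mathcal F(\Delta^\bullet_k)\otimes^{\mathbf L}\mathbb Z/\ell .$$
The functor $L$ is exact and commutes with direct sums and filtered colimits. For a presheaf $\mathcal F$, the homology of $L(\mathcal F)$ lies in degrees $\ge0$.

A *connected cover* is a smooth quasi-projective surjection with geometrically connected fibres. A *cover* is either a connected cover or a cdh cover, written as a single morphism. Both kinds are stable under base change. A statement holds *locally* on $S$ if it holds after a finite succession of covers. A presheaf is *locally zero* if each of its sections vanishes locally. Subquotients and direct sums of locally zero presheaves are locally zero.

We use the following three results.

**(F1)** ([Ke, Theorem 5.3.1 and §5.5], [SV, §4.3]). If the cdh sheafification of $\mathcal F$ is zero, then $L(\mathcal F)$ is acyclic. This applies to the cokernel of $\mathbb Z_{tr}(T')\to\mathbb Z_{tr}(T)$ for a cdh cover $T'\to T$. Moreover, $T\mapsto L(\mathbb Z_{tr}(T))$ takes abstract blow-up squares to homotopy pushouts.

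**(F2)** ([KS, Introduction]). Let $T$ be smooth over the finite field $k$. Consider the natural map from $L(\mathbb Z_{tr}(T))$ to the étale motivic homology of $T$ with coefficients in $\mathbb Z/\ell$. Its cone has homology in a single degree, independent of $T$. That homology group is naturally the free $\mathbb Z/\ell$-module on $\pi_0(T)$.

**(F3)** (Suslin; [Ke, §5.6] in characteristic $p$). Let $T$ be equidimensional and quasi-projective. Then the inclusion of $z(T,1)(\Delta^\bullet_k)$ into Bloch's complex $Z_1(T)\otimes\mathbb Z_{(\ell)}$ of cycles of dimension one is a quasi-isomorphism.

### 2.2 Relative cycles

In this subsection we fix $X\to Y$. Either $G=\mathbb Z_{tr}$, or $G=z(-,1)$ and $X\to Y$ is proper. For $\gamma\in G(X^{[m]})(S)$, let $|\gamma|\subseteq Y\times S$ be the image of the support of $\gamma$. This set is closed. It is finite over $S$ in the first case, and has fibres of dimension $\le1$ in the second.

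**Lemma 2.1 (Flat supports).** *There are a cdh cover $S'\to S$ and a closed subscheme $C\subseteq Y\times S'$, flat over $S'$, such that $|\gamma_{S'}|\subseteq C\subseteq|\gamma|\times_SS'$ as sets.*

*Proof.* We use noetherian induction and may assume that $S$ is integral. By [RG, Théorème 5.2.2], there is a blow-up $S_1\to S$, an isomorphism over a dense open set $S^\circ$, such that the strict transform $C$ of $|\gamma|$ is flat over $S_1$. The support of $\gamma_{S_1}$ is the closure of its generic fibre, so $|\gamma_{S_1}|\subseteq C$. Take the disjoint union of $S_1$ and the cover of $S\setminus S^\circ$ given by induction. $\square$

**Lemma 2.2 (Contraction).** *Suppose that $\gamma$ is killed by the differential of $\check CG(X/Y)(S)$. Let $C\subseteq Y\times S$ be a closed subscheme containing $|\gamma|$. If there is a $Y$-morphism $\sigma:C\to X$, then $\gamma$ is a boundary.*

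*Proof.* Inserting $\sigma$ as the first coordinate gives closed immersions
$$h:X^{[m]}\times_YC\to X^{[m+1]}\times_YC\qquad(m\ge-1).$$
They satisfy $d_0h=\mathrm{id}$ and $d_{i+1}h=hd_i$. Hence $h_*$ contracts the subcomplex of relative cycles supported over $C$. $\square$

### 2.3 Sections over curves

**Lemma 2.3 (A connected component of sections).** *Let $C$ be a projective scheme of dimension $\le1$ over a field $\kappa$. Let $\mathcal X\to C$ be a Severi–Brauer scheme of relative dimension $r-1\ge1$. Then the scheme of sections of $\mathcal X\to C$ has a non-empty, geometrically irreducible, open and closed subscheme. Every section $\sigma$ in it satisfies $H^1(\sigma^*T_{\mathcal X/C})=0$.*

*Proof.* Let $\bar C=C_{\bar\kappa}$, and let $I$ be the set of its one-dimensional components. Since $\mathrm{Br}(\bar C)=0$ [Gr, Corollaire 1.2], the scheme $\mathcal X_{\bar\kappa}$ is the bundle of lines in a vector bundle $E$ of rank $r$. A section $\sigma$ is a line subbundle $M\subset E$, and $\sigma^*T_{\mathcal X/C}=\mathcal Hom(M,E/M)$ has multidegree
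$$\delta(\sigma)=\deg E-r\deg M\in\mathbb Z^I.$$

The class of $\deg E$ in $(\mathbb Z/r)^I$ depends only on $\mathcal X$. It is therefore constant on the Galois orbits in $I$, and so has a Galois invariant lift $\delta_0\in\mathbb Z^I$. Fix an ample line bundle $\mathcal O(1)$ on $C$ and set $\delta=\delta_0+ar\deg\mathcal O(1)$ for $a\gg0$. As $\delta$ is Galois invariant, the condition $\delta(\sigma)=\delta$ defines an open and closed subscheme $\Sigma$ over $\kappa$.

The corresponding bundles $M$ are the $M_0(-a)$, where $M_0$ has a fixed multidegree. The stack $\mathcal P$ of such $M_0$ is non-empty, smooth, connected and of finite type [BLR, §9.2]. So for $a\gg0$, every $M^\vee\otimes E$ is globally generated and has $H^1=0$.

The pairs $(M,\,M\to E)$ then form a vector bundle over $\mathcal P$, and $\Sigma_{\bar\kappa}$ is the open part where $M\to E$ vanishes nowhere. This part is non-empty because $r>\dim C$, and it is irreducible. Finally, $\sigma^*T_{\mathcal X/C}$ is a quotient of $M^\vee\otimes E$, so its $H^1$ vanishes. $\square$

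**Lemma 2.4 (Sections in families).** *Let $C\to S$ be flat and projective, with fibres of dimension $\le 1$. Let $\mathcal X\to C$ be a Severi–Brauer scheme of positive relative dimension. Then $\mathcal X\to C$ has a section locally on $S$.*

*Proof.* Let $s\in S$. The $S$-scheme of sections is smooth at every section $\sigma$ with $H^1(\sigma^*T_{\mathcal X/C})=0$. By Lemma 2.3, it has an open subscheme $V$, smooth and quasi-projective over $S$, such that $V_s$ is non-empty and geometrically connected.

Factor $V\to S$ through the space $\pi_0(V/S)$ of connected components of the fibres [Ro, §2.5]. This is an étale algebraic space of finite presentation over $S$. The map $V\to\pi_0(V/S)$ is smooth and surjective, with geometrically connected fibres.

The fibre $V_s$ gives a $\kappa(s)$-point of $\pi_0(V/S)$. This point extends to a section over a Nisnevich neighbourhood $S_s$ of $s$. The pull-back of $V$ along this section is an open subscheme of $V\times_SS_s$, and it is a connected cover of $S_s$. Over it, $\mathcal X\to C$ has a tautological section. Finitely many of the $S_s$ form a Nisnevich cover of $S$. $\square$

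## 3. Reductions and strategies

### 3.1 The set-up

For an $F$-scheme $V$, let $Z_{-n}(V)$ be Bloch's complex. Its term of degree $j$ is generated by the subvarieties of $V\times\Delta^j$ of dimension $j-n$ that meet the faces properly. This complex vanishes in degrees $<n$. By localization [Bl] and the theorem of Nesterenko–Suslin and Totaro [NS], [T], its homology in degree $n$ is $A_0(V,K^M_n)$.

Let $X$ be the Severi–Brauer variety of $A$. Let $B_n(X)$ be the total complex of the $Z_{-n}(X^{[m]})$ for $m\ge0$, and set
$$D_n(X):=\operatorname{cone}\big(B_n(X)\to Z_{-n}(\operatorname{Spec}F)\big).$$
If $X(F)\neq\emptyset$, then $D_n(X)$ is contractible, as in Lemma 2.2.

For a finite extension $F'/F$, restriction and corestriction give maps $D_n(X)\to D_n(X_{F'})\to D_n(X)$ whose composite is $[F':F]$. In particular, the homology of $D_n(X)$ is killed by the index of $A$.

**Lemma 3.1.** *We have $H_n(B_n(X))=K^M_n(A)$, and the augmentation induces $\mathrm N_n$.*

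*Proof.* The group $H_n(B_n(X))$ is the coequalizer of the two maps $A_0(X\times X,K^M_n)\to A_0(X,K^M_n)$. Both projections $X\times X\to X$ are projective bundles, so both maps are isomorphisms. Each is inverse to the map induced by the diagonal. Hence they are equal. $\square$

**Lemma 3.2 (Changing the algebra).** *Let $X,X'$ be Severi–Brauer varieties over $F$. Suppose that for each finitely generated extension $K/F$, of transcendence degree $t$ say,*

- *$D_{n+t}(X'_K)$ is acyclic if $X(K)\ne\emptyset$, and*
- *$D_{n+t}(X_K)$ is acyclic if $X'(K)\ne\emptyset$.*

*Then $B_n(X)$ and $B_n(X')$ are quasi-isomorphic, compatibly with their augmentations.*

*Proof.* Let $B$ be the total complex of the $Z_{-n}(X^{[a]}\times X'^{[b]})$ for $a,b\ge0$. Fix $a$, and consider the cone of
$$\operatorname{Tot}_bZ_{-n}(X^{[a]}\times X'^{[b]})\to Z_{-n}(X^{[a]}).$$
Filter it by the dimension of the support in $X^{[a]}$. By localization, the graded pieces are direct sums of the complexes $D_{n+t}(X'_{F(u)})$, where $u\in X^{[a]}$ has dimension $t$. Since $X$ has an $F(u)$-point, these are acyclic. Thus $B\to B_n(X)$ is a quasi-isomorphism. By symmetry, so is $B\to B_n(X')$. $\square$

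In particular, $D_n(X)$ depends only on the Brauer class of $A$, up to quasi-isomorphism.

### 3.2 A projective model

Let $F/k$ have transcendence degree $d$, and let $A$ be unramified of index prime to $p$. We want to show that $D_{d-1}(X)$ is acyclic. Its homology is killed by the index, so it is enough to show that $D_{d-1}(X)\otimes\mathbb Z/\ell$ is acyclic for each $\ell\ne p$.

Fix $\ell$. By restriction and corestriction, we may replace $F$ by an extension of degree prime to $\ell$. By Gabber's theorem [ILO, Exposé X, Theorem 2.1], we may then assume that $F=k(Y)$ with $Y$ smooth and projective.

By purity [Gr, §6], the class $[A]$ extends to $H^2_{\text{ét}}(Y,\mathbb G_m)$. It is represented there by an Azumaya algebra [dJ], which we may take to have degree at least $2$. By Lemma 3.2, we may therefore assume that $X$ is the generic fibre of a Severi–Brauer scheme $\mathcal X\to Y$ of positive relative dimension.

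### 3.3 Strategy

The complex $D_{d-1}(X)$ is the generic part of $\check CZ_1(\mathcal X/Y)$. By (F3), the latter is computed modulo $\ell$ by applying $L$ to the complex of presheaves $\check Cz(-,1)(\mathcal X/Y)$. The lemmata of Section 2 show that the homology presheaves of this complex are locally zero. So the main task is to prove that $L$ kills locally zero presheaves.

## 4. Descent along connected covers

This is the only place where we use that $k$ is finite.

**Proposition 4.1.** *If $T'\to T$ is a connected cover, then $L(\check C\mathbb Z_{tr}(T'/T))$ is acyclic.*

*Proof.* For a $T$-scheme $S$, set $c(S):=L(\check C\mathbb Z_{tr}(T'\times_TS/S))$.

Suppose first that $S$ is smooth. Then every fibre power of $T'\times_TS$ over $S$ is smooth and has the same set of connected components as $S$. So the cones in (F2) form a constant simplicial object up to quasi-isomorphism, and they satisfy descent.

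Étale motivic homology also satisfies descent along this cover. Indeed, a smooth surjection has sections locally in the étale topology, and the cohomology of $k$ commutes with homotopy colimits because $\operatorname{cd}k=1$. Hence $c(S)$ is acyclic.

For general $S$, we use induction on the dimension. By (F1), $c$ takes abstract blow-up squares to homotopy pushouts. We may therefore assume that $S$ is integral, and we may replace $S$ by any proper birational model.

Choose an alteration $S_1\to S$ of degree prime to $\ell$ with $S_1$ smooth [ILO]. Choose a blow-up $S_2\to S$ such that the strict transform $S_3$ of $S_1$ is finite and flat over $S_2$ [RG]. Then
$$c(S_2)\simeq c(S)\qquad\text{and}\qquad c(S_3)\simeq c(S_1)\simeq0.$$
The transposed graphs of $S_3\to S_2$ and of its base changes give a map $c(S_2)\to c(S_3)$. Its composite with $c(S_3)\to c(S_2)$ is multiplication by the degree, which is prime to $\ell$. Hence $c(S_2)$ is acyclic. $\square$

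**Lemma 4.2.** *If $T'\to T$ is a connected cover, then the homology presheaves of $\check C\mathbb Z_{tr}(T'/T)$ are locally zero.*

*Proof.* Let $\gamma$ be a section over $S$ that is killed by the differential. By Lemma 2.1, we may assume that $|\gamma|$ lies in a subscheme $C\subseteq T\times S$ that is finite and flat over $S$. We may also assume that $S$ is affine.

The Weil restriction $S'=\mathrm R_{C/S}(T'\times_TC)$ is smooth and quasi-projective over $S$. Each of its geometric fibres is an iterated affine bundle over a product of geometric fibres of $T'\to T$. So $S'\to S$ is a connected cover. There is a tautological $T$-morphism $C_{S'}\to T'$, and Lemma 2.2 shows that $\gamma_{S'}$ is a boundary. $\square$

## 5. Locally zero presheaves

**Proposition 5.1.** *If $\mathcal F$ is locally zero, then $L(\mathcal F)$ is acyclic.*

*Proof.* Assume that $H_i(L\mathcal G)=0$ for all $i<m$ and all locally zero presheaves $\mathcal G$. This holds for $m=0$. We show that $H_m(L\mathcal F)=0$.

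*Step 1.* For a cover $f:T'\to T$, let $Q_f$ be the cokernel of $\mathbb Z_{tr}(T')\to\mathbb Z_{tr}(T)$. We claim that $Q_f$ is locally zero and that $H_m(LQ_f)=0$.

For a cdh cover this is (F1). For a connected cover, let $E=\check C\mathbb Z_{tr}(T'/T)$, so that $Q_f=H_0(E)$. All the $H_j(E)$ are locally zero by Lemma 4.2. The first quadrant spectral sequence
$$E^2_{i,j}=H_i\big(L(H_jE)\big)\Rightarrow H_{i+j}(LE)$$
converges to zero by Proposition 4.1. No differential enters $E^2_{m,0}$. Those leaving it land in columns $i<m$, which vanish by assumption. Hence $E^2_{m,0}=0$.

*Step 2.* Suppose that $\mathcal F$ is generated by sections each of which vanishes on a single cover. Then there is an exact sequence
$$0\to\mathcal N\to\bigoplus_\alpha Q_{f_\alpha}\to\mathcal F\to0.$$
By Step 1, $\mathcal N$ is locally zero, so $H_{m-1}(L\mathcal N)=0$. Together with Step 1, this gives $H_m(L\mathcal F)=0$.

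*Step 3.* In general, set $\mathcal F_0=0$. Let $\mathcal F_{r+1}/\mathcal F_r$ be the subpresheaf of $\mathcal F/\mathcal F_r$ generated by the sections that vanish on a single cover. A section that vanishes after $r$ successive covers lies in $\mathcal F_r$, so $\mathcal F=\bigcup_r\mathcal F_r$. Now apply Step 2 to each quotient $\mathcal F_{r+1}/\mathcal F_r$. $\square$

## 6. Solving the problem over the model

**Proposition 6.1.** *Let $Y$ be a projective $k$-scheme, and let $\mathcal X\to Y$ be a Severi–Brauer scheme of positive relative dimension. For every locally closed $U\subseteq Y$, the complex*
$$D(U):=\check CZ_1(\mathcal X_U/U)\otimes\mathbb Z/\ell$$
*is acyclic.*

*Proof.* Suppose first that $U$ is closed and integral. Let $E=\check Cz(-,1)(\mathcal X_U/U)$, and let $\gamma$ be a section of $E$ over $S$ that is killed by the differential.

By Lemma 2.1, locally on $S$ the set $|\gamma|$ lies in a closed subscheme $C\subseteq U\times S$ that is flat over $S$, with fibres of dimension $\le1$. Since $U$ is projective, so is $C\to S$. By Lemma 2.4, locally on $S$ the map $C\to U$ lifts to $\mathcal X_U$. By Lemma 2.2, $\gamma$ is locally a boundary.

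Thus all homology presheaves of $E$ are locally zero. As $E$ is bounded below, Proposition 5.1 shows that $L(E)$ is acyclic. The inclusion in (F3) commutes with proper push-forward, so $L(E)\simeq D(U)$.

For general $U$, we use induction on $\dim U$. For $V\subseteq U$ closed, localization gives an exact triangle
$$D(V)\to D(U)\to D(U\setminus V).$$
So adding or removing a subset of smaller dimension does not change $D(U)$. It follows that $D(U)$ is quasi-isomorphic to the sum of the $D(Y_i)$, where the $Y_i$ are the closures of the top-dimensional components of $U$. These are acyclic. $\square$

**Proposition 6.2.** *Let $F/k$ be finitely generated of transcendence degree $d\geq 1$. Let $A/F$ be unramified of index prime to $p$, with Severi–Brauer variety $X$. Then $D_{d-1}(X)$ is acyclic.*

*Proof.* Fix $\ell\neq p$, and choose $\mathcal X\to Y$ as in Section 3.2. The colimit of $Z_1(\mathcal X_U^{[m]})$ over the dense open subsets $U\subseteq Y$ is $Z_{1-d}(X^{[m]})$. Hence $D_{d-1}(X)\otimes\mathbb Z/\ell$ is the colimit of the $D(U)$. It is acyclic by Proposition 6.1. As explained in Section 3.2, this suffices. $\square$

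We can now prove the theorem of the introduction.

**Theorem 6.3.** *Let $F$ be a function field in $d\ge1$ variables over a finite field. Let $A,A'$ be central simple $F$-algebras of index prime to the characteristic.*

1. *If $A$ is unramified, then $\mathrm N_{d-1}:K^M_{d-1}(A)\to K^M_{d-1}(F)$ is an isomorphism.*
2. *If $[A]-[A']$ is unramified, then $K^M_{d-1}(A)\simeq K^M_{d-1}(A')$, compatibly with $\mathrm N_{d-1}$.*

*Proof.* Part 1 follows from Proposition 6.2 and Lemma 3.1.

For part 2, let $X,X'$ be the two Severi–Brauer varieties. Let $K/F$ be finitely generated of transcendence degree $t$. A discrete valuation of $K$ restricts to a discrete or trivial valuation of $F$, so $[A_K]-[A'_K]$ is unramified. If $K$ splits $A$, then $A'_K$ is unramified, and $D_{d+t-1}(X'_K)$ is acyclic by Proposition 6.2. The same holds with $A$ and $A'$ exchanged. Now apply Lemmata 3.2 and 3.1. $\square$

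**Corollary 6.4.** *Keep the hypotheses of Theorem 6.3 on $F$ and on the indices.*

1. *The kernel and cokernel of $\mathrm N_{d-1}$ are killed by the degree of any finite extension over which $A$ becomes unramified.*
2. *If $d=2$, then $\mathrm{SK}_1(A)$ and $\mathrm{Nrd}(A^*)$ depend only on the class of $A$ modulo unramified classes.*
3. *If $d=3$ and $A$ is unramified, then $\mathrm{Nrd}:K_2(A)\to K_2(F)$ is split surjective. The subgroup generated by transfers from splitting fields maps isomorphically onto $K_2(F)$.*

*Proof.* Part 1 follows from Theorem 6.3 by restriction and corestriction, and part 2 is a special case of the theorem. For part 3, the transfers define a map $K^M_2(A)\to K_2(A)$ whose composite with $\mathrm{Nrd}$ is $\mathrm N_2$ [BM, §5]. $\square$

**Remark 6.5.** The degree $d-1$ cannot be lowered. Let $K$ be the function field of a surface over $k$, and let $A/K$ be unramified and non-split. For an example, take two geometrically non-isogenous elliptic curves with rational $\ell$-torsion, and the cup product of two geometrically non-trivial étale Kummer classes, one from each curve.

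Over $F=K(t_1,\dots,t_{d-2})$, the symbol $\{t_1,\dots,t_{d-2}\}$ is not in the image of $\mathrm N_{d-2}$. Otherwise, taking successive residues would give a zero-cycle of degree one on the Severi–Brauer variety of $A$.
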